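\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,array,url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\rn}[1]{\textsf{#1}}
\newcommand{\opp}[1]{\overline{#1}}
\newcommand{\Vars}{\mathit{Vars}}
\newcommand{\DecVars}{\mathit{DecVars}}
\newcommand{\vars}{\mathsf{vars}\,}
\newcommand{\var}{\mathsf{var}\,}
\newcommand{\level}{\mathsf{level}\,}
\newcommand{\cflct}{\mathit{cflct}}
\newcommand{\lnt}{\mathit{lnt}}
\newcommand{\Fl}{\mathit{Fl}}
\newcommand{\inv}[1]{\ensuremath{\mathit{Inv}_{\mathit{#1}}}}
\newenvironment{rules}
 {\begin{center}\small\renewcommand{\arraystretch}{1.25}
  \begin{tabular}{l|>{\raggedright\arraybackslash}p{7cm}|%
    >{\raggedright\arraybackslash}p{4.3cm}}
  rule & conditions & effect\\ \hline}
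 {\end{tabular}\end{center}}

\begin{document}

\title[Abstract State Transition Systems for SAT]
{A Short Correctness Proof for Abstract State Transition Systems for SAT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mari\'c and Jani\v{c}i\'c proved total correctness of a series of transition
systems for SAT, from the DPLL procedure to a clause learning solver that may
restart after every conflict. We give a short, self-contained proof for all
these systems at once. Termination comes from comparing two backjumps that
return to the same position of the trail. The argument needs neither
lexicographic orderings nor the usual lemma that no clause is learnt twice,
and it does not need the invariant behind that lemma. It also proves more:
backjump levels need not be minimal, and without minimality the usual lemma
is false.
\end{abstract}
\maketitle

\section{Introduction}

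The propositional satisfiability problem (SAT) asks whether a formula in
conjunctive normal form has a model. Most complete solvers for it descend from
the DPLL procedure \cite{DLL}. They extend it by backjumping and clause
learning \cite{GRASP}, by restarting, and by forgetting learnt clauses. Their
answers are relied upon in verification, so one wants a proof that these
techniques work correctly together.

Mari\'c and Jani\v{c}i\'c \cite{MJ} model such solvers by increasingly detailed
state transition systems. Their main theorem is that five of these systems are
totally correct: every run terminates, and it ends with the right answer. The
hard part is termination, above all when the solver may restart after each
conflict.

Existing termination proofs use two separate arguments. Without restarts, the
trail advances in a lexicographic ordering. With restarts, one shows that no
clause is learnt twice, and then counts clauses \cite{MJ,AFT,Wei,BFLW}. The
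second argument depends on the fact that no unit propagation has been missed at
any earlier level of the trail. This fact has to be maintained through the whole
run, and maintaining it requires backjumping to the minimal level.

We use one observation in place of both arguments. A backjump to a prefix $P$ of
the trail replaces the decision that follows $P$ by an implied literal. Before
the solver can backjump to $P$ again, it must make a new decision on $P$. Two
things stand in the way of that decision: the implied literal, which occupies
its place, and the learnt clause, which is unit in $P$. The literal can be
removed only by a restart or a deeper backjump, and the clause only by
forgetting. It remains to count prefixes.

The contributions of the paper are these.
\begin{itemize}
\item The correctness theorems of \cite{MJ} are proved from the definitions,
  with one proof each for soundness, termination and completeness.
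\item The assumption that backjumps go to the minimal level is removed.
\item Explicit bounds are given on how long a solver can run without restarting
  and how long it can run without forgetting.
\end{itemize}

Section~\ref{sec:background} recalls what correctness of a transition system
means, and Section~\ref{sec:theory} fixes notation. Section~\ref{sec:rules}
lists the systems. Section~\ref{sec:properties} contains the whole proof; its
key step is Lemma~\ref{lem:two}. Section~\ref{sec:related} compares the proof
with earlier ones, and Section~\ref{sec:conclusions} concludes.

\section{Background}\label{sec:background}

A transition system consists of states and of rules leading from one state to
another. The rules may be applied in any order. A \emph{run} is a finite or
infinite sequence of rule applications, or \emph{steps}, that starts in the
initial state. A \emph{segment} is a block of consecutive steps of a run. A
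state is \emph{reachable} if it occurs in a run, and \emph{final} if no rule
applies to it.

In a system for SAT some states are \emph{accepting} and some are
\emph{rejecting}. The system is \emph{sound} if it reaches accepting states only
for satisfiable inputs and rejecting states only for unsatisfiable ones. It is
\emph{terminating} if every run is finite. It is \emph{complete} if every
reachable final state is accepting or rejecting.

\section{Underlying Theory}\label{sec:theory}

We follow the conventions of \cite{MJ}. A \emph{clause} is a list of literals
and a \emph{formula} is a list of clauses; both may contain repetitions. The
symbol $@$ denotes appending, and $c\setminus l$ is $c$ with all occurrences of
$l$ removed. The opposite of a literal $l$ is $\opp l$, and its variable is
$\var l$. The set of variables of a clause, formula or trail $X$ is $\vars X$.

\begin{defi}[Semantics]
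A \emph{valuation} $v$ is a list of literals. It is \emph{consistent} if it
contains no two opposite literals. A literal $l$ is \emph{true} in $v$ if
$l\in v$, \emph{false} if $\opp l\in v$, and \emph{undefined} if neither holds.
A clause is true if one of its literals is true, and false if all of them are
false. A formula is true if all its clauses are true, and false if one of them
is false.

A \emph{model} of $F$ is a consistent valuation in which $F$ is true. We write
$F\vDash c$ if $c$ is true in every model of $F$, and $F\equiv F'$ if $F$ and
$F'$ have the same models. A clause $c$ is \emph{unit in $v$ with $l$} if
$l\in c$, $l$ is undefined in $v$, and $c\setminus l$ is false in $v$.
\end{defi}

\begin{defi}[Trails]
A \emph{trail} $M$ is a valuation in which each literal is marked as a
\emph{decision} ($l^d$) or as \emph{implied} ($l^i$). Positions are numbered
from $1$, and concatenation of trails is written by juxtaposition. For $l\in M$,
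$\level l$ is the number of decisions up to and including $l$. The prefix formed
by the literals of level at most $k$ is $M^{[k]}$. The clause formed by the
opposites of the decisions of $M$ is $D(M)$.

A clause $c$ is a \emph{reason} for $l\in M$ if $l\in c$ and the opposite of
every literal of $c\setminus l$ precedes $l$ in $M$. A number $k\ge0$ is a
\emph{backjump level} for a clause $c$ and a literal $l\in c$ if $c$ is false in
$M$, $k<\level\opp l$, and $\level\opp{l'}\le k$ for all $l'\in c\setminus l$.
\end{defi}

\begin{lem}\label{lem:level}
Suppose that no variable occurs twice in $M$.
\begin{enumerate}
\item If $k$ is a backjump level for $c$ and $l$, then $M^{[k]}$ is followed in
  $M$ by a decision, and $c$ is unit in $M^{[k]}$ with $l$.
\item A nonempty clause consisting of opposites of decisions of $M$ has a
  backjump level for one of its literals.
\end{enumerate}
\end{lem}
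\begin{proof}
(1) The prefix $M^{[k]}$ contains the opposites of $c\setminus l$, but it
contains neither $\opp l$ nor $l$. So it is a proper prefix, and the next
literal opens level $k+1$.

(2) Distinct decisions have distinct positive levels. Let $\opp l$ be the last
of the decisions in question, and take $k=\level\opp l-1$.
\end{proof}

\section{States and Rules}\label{sec:rules}

This section restates the systems of \cite[Sections 4--8]{MJ}. Fix an input
formula $F_0$ and a set $\DecVars$ of decision variables, and let
$\Vars=\vars F_0\cup\DecVars$. A rule leaves unchanged every component of the
state that its effect does not mention.

\subsection{DPLL Search, Backjumping, Learning and Forgetting}\label{sec:search}

States are pairs $(M,F)$ of a trail and a formula. The initial state is
$([\,],F_0)$.

\begin{rules}
\rn{decide} & $\var l\in\DecVars$; $l$ is undefined in $M$ & $M:=M\,l^d$\\
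\rn{unitPropagate} & $F\vDash c$; $\var l\in\Vars$; $c$ is unit in $M$ with $l$
  & $M:=M\,l^i$\\
\rn{backtrack} & $F$ is false in $M$; $M=P\,e^d N$; $N$ has no decisions
  & $M:=P\,\opp e^{\,i}$\\
\rn{backjump} & $F\vDash c$; $\var l\in\Vars$; $M=P\,e^d N$; $c$ is unit in $P$
  with $l$ & $M:=P\,l^i$\\
\rn{backjump}$'$ & $F\vDash c$; $\var l\in\Vars$; $k$ is a backjump level for
  $c$ and $l$ & $M:=M^{[k]}\,l^i$\\
\rn{learn} & $F\vDash c$; $\vars c\subseteq\Vars$ & $F:=F\,@\,c$\\
\rn{forget} & $F\setminus c\vDash c$ & $F:=F\setminus c$
\end{rules}

The system $\to_d$ consists of \rn{decide}, \rn{backtrack} and
\rn{unitPropagate}, the last with $c\in F$ in place of its first two conditions.
The system $\to_b$ consists of \rn{decide}, \rn{unitPropagate}, and either of
\rn{backjump} and \rn{backjump}$'$. The system $\to_l$ is $\to_b$ together with
\rn{learn} and \rn{forget}.

A state is accepting if $F$ is not false in $M$ and $\DecVars\subseteq\vars M$.
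It is rejecting if $F$ is false in $M$ and $M$ has no decisions.

\subsection{Conflict Analysis}\label{sec:analysis}

The states of $\to_c$ are tuples $(M,F,C,\cflct)$, where $C$ is a clause and
$\cflct$ is a flag. The initial state is $([\,],F_0,[\,],\bot)$. The rules are
\rn{decide} and \rn{unitPropagate}, as in $\to_b$, and the following four.

\begin{rules}
\rn{conflict} & $\cflct=\bot$; $F\vDash c$; $c$ is false in $M$
  & $C:=c$, $\cflct:=\top$\\
\rn{explain} & $\cflct=\top$; $l\in C$; $F\vDash c$; $c$ is a reason for
  $\opp l$ & $C:=(C\setminus l)\,@\,(c\setminus\opp l)$\\
\rn{backjump} & $\cflct=\top$; $k$ is a backjump level for $C$ and $l$
  & $M:=M^{[k]}\,l^i$, $C:=[\,]$, $\cflct:=\bot$\\
\rn{learn} & $\cflct=\top$; $C\notin F$ & $F:=F\,@\,C$
\end{rules}

A state is accepting if $\cflct=\bot$, $F$ is not false in $M$, and
$\DecVars\subseteq\vars M$. It is rejecting if $\cflct=\top$ and $C=[\,]$.

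\subsection{Restarting and Forgetting}\label{sec:restart}

The states of $\to$ are tuples $(M,\Fl,C,\cflct,\lnt)$, where $\Fl$ is the list
of learnt clauses and $\lnt$ is a flag. We write $F$ for $F_0\,@\,\Fl$. The
initial state is $([\,],[\,],[\,],\bot,\bot)$.\footnote{The definition in
\cite{MJ} prints $F_0$ as the second component, while the example there starts
with $[\,]$. Our proofs apply to both.} Accepting and rejecting states are
defined as for $\to_c$.

The rules \rn{unitPropagate}, \rn{conflict} and \rn{explain} are those of
$\to_c$, with $c\in F$ in place of $F\vDash c$ and without the condition
$\var l\in\Vars$. The remaining rules are these.

\begin{rules}
\rn{decide} & $\var l\in\DecVars$; $l$ is undefined in $M$; no clause of $F$ is
  unit in $M$ & $M:=M\,l^d$\\
\rn{backjumpLearn} & $\cflct=\top$; $k$ is a backjump level for $C$ and $l$
  & $M:=M^{[k]}\,l^i$, $\Fl:=\Fl\,@\,C$, $C:=[\,]$, $\cflct:=\bot$,
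  $\lnt:=\top$\\
\rn{forget} & $\cflct=\bot$; $\lnt=\top$; $G\subseteq\Fl$; no clause of $G$ is a
  reason for a literal of $M$ & $\Fl:=\Fl\setminus G$, $\lnt:=\bot$\\
\rn{restart} & $\cflct=\bot$; $\lnt=\top$ & $M:=M^{[0]}$, $\lnt:=\bot$
\end{rules}

As in \cite{MJ}, $\to_r$ is $\to$ without \rn{restart}, and $\to_f$ is $\to$
without \rn{forget}. In \cite{MJ} the level $k$ in \rn{backjumpLearn} must be
minimal. All our proofs hold both with and without this requirement.

\section{Properties}\label{sec:properties}

Applications of \rn{backtrack}, \rn{backjump}, \rn{backjump}$'$ and
\rn{backjumpLearn} will be called \emph{jumps}. Besides jumps, only \rn{restart}
removes literals from the trail.

\subsection{Invariants}

\begin{center}
\begin{tabular}{l>{\raggedright\arraybackslash}p{12cm}}
\inv{trail}: & no variable occurs twice in $M$, and $\vars M\subseteq\Vars$.\\
\inv{formula}: & $F\equiv F_0$ and $\vars F\subseteq\Vars$.\\
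\inv{reason}: & every implied literal of $M$ has a reason $c$ with $F\vDash c$;
  in the systems of Section~\ref{sec:restart}, it has one with $c\in F$.\\
\inv{conflict}: & if $\cflct=\top$, then $F\vDash C$ and $C$ is false in $M$.
\end{tabular}
\end{center}
The last invariant is void in systems without the flag $\cflct$.

\begin{lem}\label{lem:decisions}
If the invariants hold and $F$ is false in $M$, then $F\vDash D(M)$.
\end{lem}
\begin{proof}
Suppose that $D(M)$ is not true in some model of $F$. Then no decision of $M$ is
false in that model, so adding the decisions to it gives a model $v$ of $F$. By
induction along $M$, every literal of $M$ is true in $v$: an implied literal has
a reason that is true in $v$ and whose other literals are false in $v$. Hence
$F$ is false in its model $v$, a contradiction.
\end{proof}

\begin{lem}\label{lem:inv}
In each system, the invariants hold in every reachable state.
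\end{lem}
\begin{proof}
They hold initially. Assume that they hold before a step, and consider what the
step can change.

\emph{The formula.} An added clause is entailed by $F$ and has its variables in
$\Vars$. This follows from the conditions of the rule, or from \inv{conflict}
and \inv{trail}. A deleted clause is entailed by the remaining ones: in $\to_l$
by the condition of the rule, and in $\to$ because $F_0$ remains. So
\inv{formula} is preserved and the entailed clauses stay the same. In $\to$,
reasons are never deleted.

\emph{The trail.} The new trail is a prefix $P$ of the old one, possibly
followed by a literal $l$. Literals of $P$ keep their reasons. If $l$ is
implied, there is an entailed clause that is unit in $P$ with $l$, and it
becomes a reason for $l$. For \rn{backtrack} this clause is $D(M)$, by
Lemma~\ref{lem:decisions}. For the other rules it is the clause $c$ or $C$ named
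in the rule, by Lemma~\ref{lem:level}(1) where a backjump level is used. In
$\to$ this clause belongs to the new $F$. In all cases $l$ is undefined in $P$.
Also $\var l\in\Vars$, by the conditions of the rule or because $\var l$ occurs
in $F$ or $M$. So \inv{trail} and \inv{reason} are preserved.

\emph{The conflict clause.} The rule \rn{conflict} establishes \inv{conflict}.
The rule \rn{explain} preserves it, because resolution is sound and both
$C\setminus l$ and $c\setminus\opp l$ are false in $M$. Every step that removes
literals from the trail ends with $\cflct=\bot$.
\end{proof}

From here on the invariants are used freely in reachable states.

\subsection{Soundness}

\begin{thm}[Soundness]\label{thm:sound}
In each system the following hold for every reachable state.
\begin{enumerate}
\item If the state is accepting and $\vars F_0\subseteq\DecVars$, then $M$ is a
  model of $F_0$.
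\item If the state is rejecting, then $F_0$ is unsatisfiable.
\end{enumerate}
\end{thm}
\begin{proof}
(1) The trail is consistent and defines every variable of $F$. No clause of $F$
is false in it, so all are true. Thus $M$ is a model of $F\equiv F_0$.

(2) The formula $F\equiv F_0$ entails the empty clause, by
Lemma~\ref{lem:decisions} in the systems of Section~\ref{sec:search} and by
\inv{conflict} in the others.
\end{proof}

\subsection{Termination}

Here $\DecVars$ is finite and $n=|\Vars|$, so trails have length at most $n$.
The system $\to_l$ is excluded, since it can apply \rn{learn} forever.

By the rules and Lemma~\ref{lem:level}(1), every jump turns a trail of the form
$P\,e^dN$ into $P\,l^i$. We call $P$ the \emph{target} of the jump. In $\to$,
the jump also learns a clause that is unit in $P$.

\begin{lem}[Two jumps]\label{lem:two}
Suppose that a run contains a jump with target $P$ and a later jump with a
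target $Q$ of the same length.
\begin{enumerate}
\item Between them there is a \rn{restart} or a jump with a shorter target.
\item In $\to$, if $P$ and $Q$ contain the same literals, there is a \rn{forget}
  between them.
\end{enumerate}
\end{lem}
\begin{proof}
Let $p$ be the length of $P$. Position $p+1$ of the trail holds an implied
literal just after the first jump, and a decision just before the second. So, in
between, one step removes that implied literal and a later step adds that
decision.

(1) The step that removes the implied literal is a \rn{restart} or a jump with a
target of length at most $p$. Length $p$ is impossible, because a target is
followed by a decision.

(2) The trail is a stack, so the step that adds the decision is \rn{decide}
applied to the trail $Q$. The clause learnt in the first jump is unit in $P$,
hence in $Q$. It would have blocked \rn{decide}, so it had been forgotten.
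\end{proof}

\begin{lem}\label{lem:nojump}
A segment without jumps has fewer than $2^{n+2}$ steps.
\end{lem}
\begin{proof}
Only a jump sets $\lnt$ to $\top$, so at most one step is a \rn{restart} or a
\rn{forget}. Hence the trail shrinks at most once, and at most $2n$ steps are
\rn{decide} or \rn{unitPropagate}. Only a jump sets $\cflct$ to $\bot$, so at
most one step is a \rn{conflict}.

Once $\cflct=\top$, the trail can only grow, and $C$ is false in it. Let $w$ be
the sum of $2^{p-1}$ over the positions $p$ that hold the opposite of a literal
of $C$. An \rn{explain} step drops one of these positions and adds only smaller
ones, so it decreases $w$. The other steps leave $w$ unchanged. Since
$0\le w<2^n$, there are at most $2^n-1$ \rn{explain} steps. In $\to_c$, the rule
\rn{learn} applies at most once to each of the at most $2^n$ successive values
of $C$. The total is at most $2^{n+1}+2n+1<2^{n+2}$.
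\end{proof}

\begin{thm}[Termination]\label{thm:term}
A segment without \rn{restart} has fewer than $4\cdot4^n$ steps. A segment of a
run of $\to$ without \rn{forget} has fewer than $4\cdot6^n$ steps. In
particular, $\to_d$, $\to_b$, $\to_c$, $\to_r$ and $\to_f$ are terminating.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:nojump}, a segment with $J$ jumps has fewer than
$(J+1)\,2^{n+2}$ steps. So it suffices to show $J<2^n$ in the first case and
$J<3^n$ in the second.

Without \rn{restart}, list the lengths of the targets in order. They lie in
$\{0,\dots,n-1\}$, and by Lemma~\ref{lem:two}(1) any two equal entries have a
smaller one between them. Such a list over $m$ values has at most $2^m-1$
entries, by induction on $m$: the least value occurs at most once, and it splits
the list into two such lists over $m-1$ values.

Without \rn{forget}, the targets are distinct as sets of literals, by
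Lemma~\ref{lem:two}(2). There are $3^n$ partial assignments of $\Vars$, and a
target is never a total one.
\end{proof}

Theorem~\ref{thm:term} also covers policies that use both rules. A run of $\to$
is finite if at some point it suspends \rn{restart} for $4\cdot 4^n$ steps or
\rn{forget} for $4\cdot6^n$ steps. In particular, this holds if either rule is
applied at ever increasing intervals.

The two examples below are not needed for the proof. Repeated literals in
clauses are not displayed.

\begin{exa}\label{ex:relearn}
With arbitrary backjump levels, $\to_f$ can learn a clause twice. Let
$\DecVars=\{1,\dots,5\}$ and
\[F_0=[[-1,-4,5],\ [-1,-4,-5],\ [-2,4,5],\ [-2,4,-5]].\]
Write $A$ for the sequence \rn{unitPropagate}, \rn{conflict}, \rn{explain}, in
which the literal $5$ is propagated and then resolved away.
\begin{center}
\begin{tabular}{l|l|l}
rules & $M$ & clause learnt\\ \hline
\rn{decide} (four times) & $[1^d,2^d,3^d,4^d]$ & \\
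$A$, \rn{backjumpLearn} ($k=3$) & $[1^d,2^d,3^d,-4^i]$ & $[-1,-4]$\\
$A$, \rn{backjumpLearn} ($k=2$) & $[1^d,2^d,4^i]$ & $[-2,4]$\\
\rn{conflict}, \rn{backjumpLearn} ($k=1$) & $[1^d,-4^i]$ & $[-1,-4]$
\end{tabular}
\end{center}
The first and third jumps learn the same clause, but all three targets differ.
\end{exa}

\begin{exa}\label{ex:loop}
As stated in \cite{MJ}, the full system $\to$ is not terminating, even with
minimal levels.\footnote{The run displayed in \cite[Section 8]{MJ} forgets
$[-5,-6]$ while it is a reason for $-6$, which the rule \rn{forget} forbids. We
adapt that example, using three groups of clauses instead of two.} Let $F_0$
consist of $[\opp{x_j},\opp{y_j},z]$ and $[\opp{x_j},\opp{y_j},\opp z]$ for
$j=0,1,2$, and let $\DecVars=\vars F_0$. \emph{Round $j$} decides $x_j$ and
$y_j$, propagates $z$, and applies \rn{conflict}, \rn{explain} and
\rn{backjumpLearn} to the minimal level. It learns $c_j=[\opp{x_j},\opp{y_j}]$
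and extends the trail by $T_j=x_j^d\,\opp{y_j}^{\,i}$. It is possible whenever
$c_j\notin\Fl$ and the trail is empty or is $T_h$ with $h\ne j$.
\begin{center}
\begin{tabular}{l|l|l}
rules & $M$ & $\Fl$\\ \hline
round 2, round 0, \rn{restart} & $[\,]$ & $[c_2,c_0]$\\
round 1, \rn{forget} & $T_1$ & $[c_1]$\\
round 0, \rn{restart} & $[\,]$ & $[c_1,c_0]$\\
round 2, \rn{forget} & $T_2$ & $[c_2]$\\
round 0, \rn{restart} & $[\,]$ & $[c_2,c_0]$
\end{tabular}
\end{center}
The last four lines can be repeated forever.
\end{exa}

\subsection{Completeness}

\begin{thm}[Completeness]\label{thm:complete}
In each system, every reachable final state is accepting or rejecting.
\end{thm}
\begin{proof}
In a final state \rn{unitPropagate} does not apply, so no clause of $F$ is unit
in $M$. Since \rn{decide} does not apply either, $\DecVars\subseteq\vars M$.

Consider the systems of Section~\ref{sec:search}. If $F$ is not false in $M$,
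the state is accepting. Suppose that $F$ is false in $M$. If $M$ had a decision,
\rn{backtrack} would apply. So would \rn{backjump} and \rn{backjump}$'$, with
$c=D(M)$, by Lemmas~\ref{lem:decisions} and~\ref{lem:level}. Hence $M$ has no
decisions and the state is rejecting. (For $\to_d$, this argument does not even
need reachability.)

Consider the other systems. If $\cflct=\bot$, then $F$ is not false in $M$,
since \rn{conflict} does not apply, and the state is accepting. Suppose that
$\cflct=\top$. The clause $C$ is false in $M$ and \rn{explain} does not apply.
By \inv{reason}, $C$ therefore consists of opposites of decisions. If $C$ were
nonempty, it would have a backjump level by Lemma~\ref{lem:level}(2), hence also
a minimal one, and a jump would apply. So $C=[\,]$ and the state is rejecting.
\end{proof}

\subsection{Correctness}

\begin{thm}[Correctness]\label{thm:main}
Let $\DecVars$ be finite and contain $\vars F_0$. In each of $\to_d$, $\to_b$,
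$\to_c$, $\to_r$ and $\to_f$, every run is finite. If $F_0$ is satisfiable, a
run that cannot be continued ends in an accepting state whose trail is a model
of $F_0$. If $F_0$ is unsatisfiable, such a run ends in a rejecting state. The
systems $\to_l$ and $\to$ are sound and complete.
\end{thm}
\begin{proof}
Runs are finite by Theorem~\ref{thm:term}. A reachable final state gives an
answer by Theorem~\ref{thm:complete}, and the answer is right by
Theorem~\ref{thm:sound}. The latter two theorems also cover $\to_l$ and $\to$.
\end{proof}

\section{Related Work and Discussions}\label{sec:related}

The systems treated here are due to Mari\'c and Jani\v{c}i\'c \cite{MJ}, who
built on those of Nieuwenhuis, Oliveras and Tinelli \cite{NOT} and of Krsti\'c
and Goel \cite{KG}. Our invariants regroup eight of the nine in \cite{MJ}. The
ninth, on the consequences of decisions, is replaced by
Lemma~\ref{lem:decisions}. Our soundness and completeness arguments are the
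standard ones from these papers, given once for all systems. The number $w$ in
Lemma~\ref{lem:nojump} is a binary encoding of the multiset ordering used in
\cite{MJ}.

For systems without restarts, termination is usually proved by a lexicographic
ordering of trails, or by a numerical form of it \cite{NOT,MJ,BFLW}. The recent
formalization by Dijkstra and Ahrens \cite{DA} also takes this route.
Lemma~\ref{lem:two}(1) is the fact underlying these orderings, and we do not
claim it as new. Coutelier, Hader and Kov\'acs \cite{CHK} use it to explain why
chronological backtracking makes progress although it can learn redundant
clauses. The bound of $2^n$ learnt clauses without restarts appears in
Weidenbach's notes \cite{Wei}.

For frequent restarts, the simplest earlier argument that we know is that no
clause is learnt twice. It is stated by Atserias, Fichte and Thurley \cite{AFT},
used in \cite{MJ}, proved in \cite[Lemma~2.9.7]{Wei}, and formalized by
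Blanchette, Fleury, Lammich and Weidenbach \cite{BFLW}. It gives a bound of
$3^n$ learnt clauses. The current formal proof \cite{IsaFoL} derives it from an
additional invariant, \texttt{no\_smaller\_propa}: no clause of the present
formula is unit in a prefix of the trail that is followed by a decision. The
result of Pipatsrisawat and Darwiche that asserting clauses are empowering
\cite{PD} is closely related. Lemma~\ref{lem:two}(2) shares with these works the
idea that decisions are made only when propagation is exhausted.

The difference lies in which decision is examined. To show that a learnt clause
is new, one looks back at a decision made \emph{before} the jump. The formula
may have grown since that decision, so one must check that the clauses learnt in
the meantime are not unit at that point of the trail. This is the job of the
additional invariant and of minimal levels. We look at a decision made
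\emph{after} the jump. The learnt clause is already present by then, and the
condition of \rn{decide} applies to it directly.

The invariant and its preservation proof therefore disappear. Since we count
partial assignments rather than clauses, repeated literals and repeated clauses
need no treatment either. The five orderings on state components and the three
lexicographic products of \cite{MJ} are replaced by Lemmas~\ref{lem:two}
and~\ref{lem:nojump} and a count. Example~\ref{ex:relearn} shows that this is
not the earlier argument restated, since it applies to runs in which clauses are
learnt twice. To our knowledge, the argument by targets and the resulting
theorem for frequent restarts with arbitrary backjump levels are new. Unlike the
proofs in \cite{MJ,BFLW,DA}, ours has not been machine-checked.

\section{Conclusions}\label{sec:conclusions}

We have proved total correctness of the transition systems of Mari\'c and
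Jani\v{c}i\'c by one argument for all of them. Termination rests on the fact
that returning to a backjump target requires a new decision there. It follows
that an infinite run of the full system must both restart and forget infinitely
often. For frequent restarting it is enough that propagation precedes decisions
and that backjump clauses are learnt and kept. The choice of backjump level
plays no role.

\begin{thebibliography}{99}
\small
\bibitem{AFT} A.~Atserias, J.~K.~Fichte, and M.~Thurley.
Clause-learning algorithms with many restarts and bounded-width resolution.
\emph{J. Artificial Intelligence Research}, 40:353--373, 2011.

\bibitem{BFLW} J.~C.~Blanchette, M.~Fleury, P.~Lammich, and C.~Weidenbach.
A verified SAT solver framework with learn, forget, restart, and incrementality.
\emph{J. Automated Reasoning}, 61:333--365, 2018.

\bibitem{CHK} R.~Coutelier, T.~Hader, and L.~Kov\'acs.
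Generalizing CDCL with graph backtracking.
In \emph{SAT 2026}, LIPIcs 377, 2026. arXiv:2605.28220.

\bibitem{DLL} M.~Davis, G.~Logemann, and D.~Loveland.
A machine program for theorem-proving.
\emph{Communications of the ACM}, 5(7):394--397, 1962.

\bibitem{DA} J.~Dijkstra and B.~Ahrens.
Verification of a DPLL transition system in Rocq. arXiv:2607.14999, 2026.

\bibitem{IsaFoL} M.~Fleury and J.~Blanchette.
Formalisation of ground resolution and CDCL in Isabelle/HOL.
IsaFoL, theory \texttt{CDCL\_W\_Termination}, 2023.
\url{https://people.mpi-inf.mpg.de/~mfleury/IsaFoL/current/Weidenbach_Book/CDCL/document.pdf}.

\bibitem{KG} S.~Krsti\'c and A.~Goel.
Architecting solvers for SAT modulo theories: Nelson-Oppen with DPLL.
In \emph{FroCoS 2007}, LNCS 4720, pages 1--27, 2007.

\bibitem{MJ} F.~Mari\'c and P.~Jani\v{c}i\'c.
Formalization of abstract state transition systems for SAT.
\emph{Logical Methods in Computer Science}, 7(3:19):1--37, 2011.
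arXiv:1108.4368.

\bibitem{GRASP} J.~P.~Marques-Silva and K.~A.~Sakallah.
GRASP: a search algorithm for propositional satisfiability.
\emph{IEEE Transactions on Computers}, 48(5):506--521, 1999.

\bibitem{NOT} R.~Nieuwenhuis, A.~Oliveras, and C.~Tinelli.
Solving SAT and SAT modulo theories: from an abstract
Davis--Putnam--Logemann--Loveland procedure to DPLL(T).
\emph{J. ACM}, 53(6):937--977, 2006.

\bibitem{PD} K.~Pipatsrisawat and A.~Darwiche.
On the power of clause-learning SAT solvers as resolution engines.
\emph{Artificial Intelligence}, 175(2):512--525, 2011.

\bibitem{Wei} C.~Weidenbach.
\emph{Automated Reasoning}, Section 2.9. Lecture notes,
Max-Planck-Institut f\"ur Informatik, 2016/17.
\end{thebibliography}

\end{document}
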